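\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\depth}{\operatorname{depth}}

\title{The boundary of decidability for equations over finite dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite dynamical systems (FDSs) form a semiring under disjoint union and direct product, and hypotheses on how a system is built from smaller ones can be written as polynomial equations over this semiring. Such equations are known to be undecidable in general, because they include Diophantine equations, and decidable when one side is constant. We determine exactly which degrees and numbers of unknowns lead to undecidability. Firstly, one linear equation in two unknowns is enough: there are fixed FDSs $A$ and $C$ such that no algorithm decides, given $B$ and $D$, whether $AX+B=CX+D+Y$ has a solution. Secondly, systems of equations of any degree in one unknown are decidable, and a solvable system whose coefficients have $N$ states in total has a solution with $N^{O(\log N)}$ states. Thirdly, linear systems whose coefficients are permutations are $\mathsf{NEXP}$-complete. Finally, we answer a question of Gaze-Maillot and Porreca: over the quotient semiring of profiles, the boundary of decidability is the same as over the natural numbers. Our main tools are a way of packing a linear system over $\N[x]$ into one inequality, and an encoding of trees by monomials with logarithmic exponents.
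\end{abstract}

\noindent\textbf{\textit{Keywords---}} finite dynamical systems; polynomial equations; undecidability; trees; graph direct product

\section{Introduction}

A finite dynamical system (FDS) is a map from a finite set of states to itself. Each connected component of its graph has one cycle, which carries the periodic states, and trees of transient states which lead into that cycle. The sum of two FDSs runs one or the other, depending on the initial state, and their product runs both at once. Dennunzio, Dorigatti, Formenti, Manzoni and Porreca \cite{DDFMP} proposed to study the resulting semiring $\DD$ through its polynomial equations
\[
P(X_1,\dots,X_k)=Q(X_1,\dots,X_k).
\]
Such an equation asks for subsystems $X_1,\dots,X_k$ which give two prescribed constructions the same dynamics.

The sums of fixpoints form a copy of $\N$ in $\DD$, and it is deduced in \cite{DDFMP} that solvability of these equations is undecidable. If one side is constant, then it bounds the search and the problem is decidable. Later work has concentrated on that case; see \cite{NG,DFPR,DPPRR,PR} and the account in \cite{GRRV}. When unknowns occur on both sides, three questions remain.
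\begin{enumerate}
\item Which degrees lead to undecidability? The reduction from Hilbert's tenth problem works for equations of degree four. It says nothing about linear equations, which are decidable over $\N$.

\item How many unknowns are needed? Nine suffice over $\N$ \cite{Jones}, and hence over $\DD$. The case of one unknown is trivial over $\N$, but not over $\DD$. For instance, if $|A|=|C|$ and $|B|=|D|$, then counting states in $AX+B=CX+D$ gives no bound on $X$.

\item What happens if we only record how many states lie at each distance from the cycles? This gives the semiring $\PP$ of profiles, a quotient of $\DD$. Gaze-Maillot and Porreca \cite[Conclusions]{GMP} asked whether the boundary of decidability for $\PP$, in terms of the degree or the number of unknowns, is the same as for $\N$.
\end{enumerate}

We answer all three questions. Our contributions are the following.
\begin{enumerate}
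\item A single linear equation in two unknowns over $\DD$ is undecidable, even if the coefficients of the unknowns are fixed (Theorem~\ref{thmTwo}). We first prove this for the semiring $\N[x]$. It also follows for finite graphs under the direct, Cartesian or strong product.

\item Systems of polynomial equations in one unknown over $\DD$ are decidable, with a quasi-polynomial bound on the smallest solution (Theorem~\ref{thmOne}). Hence, for all $d,k\ge1$, equations of degree at most $d$ in $k$ unknowns are decidable if and only if $k=1$.

\item The first result needs transient states. Linear systems whose coefficients are permutations are decidable, and we show that they are $\mathsf{NEXP}$-complete (Theorem~\ref{thmPerm}).

\item For any bounds on the degree, the number of unknowns and the number of equations, solvability over $\PP$ is Turing equivalent to solvability over $\N$ (Theorem~\ref{thmProfiles}). So the answer to the question of \cite{GMP} is yes for $\PP$, although it is no for $\DD$ itself.
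\end{enumerate}

The closest earlier work on our first result is due to Narendran \cite{Nar}, who proved that \emph{systems} of linear equations over $\N[x]$ are undecidable. Together with Lemma~\ref{lemHoms} below, his theorem already implies the same for linear systems over $\DD$, if many equations and unknowns are allowed. Our Lemma~\ref{lemSystem} is a version of his theorem with a bound on the growth of a solution. Its proof uses the known method of reading arithmetic from expansions at $x=1$ (see \cite{Nar,DongMono}). The new step is the passage to one equation in two unknowns. In contrast, Dong \cite{DongHom} showed that one can decide in polynomial time whether a single \emph{homogeneous} linear equation has a solution in $\N[x]\setminus\{0\}$.

The closest earlier work on our second result concerns equations $P(X)=B$, for which Porreca and Rolland \cite{PR} give polynomial-time algorithms under conditions on $P$. As they do, we use the unrolling of an FDS, introduced by Naquin and Gadouleau \cite{NG} and by Dor\'e, Formenti, Porreca and Riva \cite{DFPR}. The difference is that, with $X$ on both sides, large components may cancel each other. We therefore work with formal differences of trees, and we have to prove a bound on the solution which a constant side would give for free.

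Section~\ref{secDefs} contains the definitions. We treat linear equations in two unknowns in Section~\ref{secTwo} and equations in one unknown in Section~\ref{secOne}. Permutations are the subject of Section~\ref{secPerm}, and profiles that of Section~\ref{secProfiles}. Section~\ref{secConc} lists some open problems.

\section{General definitions}\label{secDefs}

An FDS is a function $A:S_A\to S_A$ on a finite, possibly empty, set. We consider FDSs up to isomorphism and write $|A|=|S_A|$. The \emph{sum} $A+B$ is the disjoint union, and the \emph{product} $AB$ maps $(a,b)\in S_A\times S_B$ to $(A(a),B(b))$. These operations make the set $\DD$ of FDSs a commutative semiring \cite{DDFMP}, whose unit $1$ is a single fixpoint.

A state $a$ is \emph{periodic} if $A^n(a)=a$ for some $n\ge1$, where $A^n(a)$ denotes the $n$-th iterate of $a$. It is \emph{transient} otherwise. The \emph{depth} of a state is the number of steps it takes to reach a periodic state. We write $C_\ell$ for the cycle of length $\ell$. A \emph{permutation} is a sum of cycles, and a \emph{star} is a constant function on a nonempty set. Throughout, $0\in\N$ and logarithms are in base $2$.

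\subsection{Equations}

An \emph{equation} over $\DD$ has the form $P=Q$ with $P,Q\in\DD[X_1,\dots,X_k]$, and a \emph{system} is a finite set of equations. It is \emph{linear} if all its monomials have degree at most $1$. When a system is the input of an algorithm, its coefficients are given by their transition tables.

A semiring homomorphism sends a solution of a system to a solution of the image system. We shall use the following homomorphisms.

\begin{defn}
For $A\in\DD$, let $[A]_0$ be the restriction of $A$ to its periodic states. For $n\ge1$, let $\Lambda_n(A)$ be the sum of the components of $A$ whose cycle length divides $n$. Let
\[
\sigma(A)=\sum_{a\,:\,A(a)=a}x^{v(|A^{-1}(a)|)}\ \in\N[x],
\]
where $v$ is the $2$-adic valuation. Finally, let $\tau:\N[x]\to\DD$ be the homomorphism which sends $x$ to the star with two states.
\end{defn}

\begin{lem}\label{lemHoms}
The maps $[\,\cdot\,]_0$, $\Lambda_n$ and $\sigma$ are semiring homomorphisms, and $\sigma\circ\tau$ is the identity of $\N[x]$.
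\end{lem}
\begin{proof}
All three maps preserve sums and the unit. A state of $AB$ is periodic if and only if both its coordinates are, which deals with $[\,\cdot\,]_0$. If $A$ and $B$ are connected with cycle lengths $a$ and $b$, then all cycles of $AB$ have length $\operatorname{lcm}(a,b)$. This deals with $\Lambda_n$, as observed in \cite{PR}. The fixpoints of $AB$ are the pairs of fixpoints, and their numbers of preimages multiply, so $\sigma(AB)=\sigma(A)\sigma(B)$. Lastly, $\sigma(\tau(x))=x$.
\end{proof}

\subsection{Trees and unrollings}

All trees are rooted and considered up to isomorphism. The depth of a vertex is its distance to the root, and $[\bT]_j$ is the subtree of $\bT$ formed by the vertices of depth at most $j$. The \emph{product} $\bT\bT'$ has as vertices the pairs $(u,u')$ of vertices of equal depth, and the parent of a pair is the pair of parents. Let $\Dd(\bT)$ be the multiset of subtrees rooted at the children of the root. The following facts are immediate from the definition (see \cite{NG}):
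\begin{itemize}
\item $\depth(\bT\bT')=\min(\depth\bT,\depth\bT')$ and $[\bT\bT']_j=[\bT]_j[\bT']_j$;
\item $\Dd(\bT\bT')$ consists of the products $\bV\bV'$ with $\bV\in\Dd(\bT)$ and $\bV'\in\Dd(\bT')$.
\end{itemize}
The finite trees of depth exactly $h$ thus form a commutative monoid $\Tt_h$, whose unit is the path. We write $\Z[\Tt_h]$ for its monoid ring.

We use the unrolling of \cite{NG,DFPR}, cut at a finite depth and restricted to a given period.

\begin{defn}
Let $a$ be a periodic state of $A$. The infinite tree $\bT(A,a)$ has as vertices the pairs $(s,k)\in S_A\times\N$ with $A^k(s)=a$. Its root is $(a,0)$, and the parent of $(s,k)$ for $k\geq 1$ is $(A(s),k-1)$. For $n\ge1$ and $h\ge0$, let
\[
U_{n,h}(A)=\sum_{a\,:\,A^n(a)=a}[\bT(A,a)]_h\ \in\Z[\Tt_h].
\]
\end{defn}

Note that $U_{n,h}(A)$ only depends on $\Lambda_n(A)$, and that $\bT(A,a)$ has at most $|A|$ vertices of each depth. The next lemma is essentially contained in \cite{NG}; we prove it in the form that we need.

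\begin{lem}\label{lemUnroll}
Each $U_{n,h}:\DD\to\Z[\Tt_h]$ is a semiring homomorphism. If $U_{n,h}(A)=U_{n,h}(B)$ for all $n$ and $h$, then $A=B$.
\end{lem}
\begin{proof}
The first claim follows from $\bT(AB,(a,b))=\bT(A,a)\bT(B,b)$, where the isomorphism sends $((s,t),k)$ to $((s,k),(t,k))$.

By K\"onig's lemma, two non-isomorphic locally finite trees have non-isomorphic truncations at every large enough depth. So the hypothesis implies that, for each $n$, the states of $A$ of period dividing $n$ give the same multiset of infinite trees as those of $B$. By induction on $n$, the same holds for the states of least period $n$.

Now $\bT(A,a)$ has a unique infinite branch, formed by the pairs $(s,k)$ with $s$ periodic. The finite trees attached along this branch are the trees of transient states met by going backwards around the cycle from $a$. Hence $\bT(A,a)$ and the least period $n$ of $a$ determine the component of $a$. Each component with cycle length $n$ arises from exactly $n$ states, so $A$ and $B$ have the same components with the same multiplicities.
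\end{proof}

\section{Linear equations in two unknowns}\label{secTwo}

In this section, we prove that a single linear equation in two unknowns is undecidable. There are three steps. We encode a recursively enumerable set by a linear system over $\N[x]$, we pack this system into one inequality, and we transfer the inequality to $\DD$.

For polynomials $f$ and $g$ with integer coefficients, $f\le g$ means that $g-f$ has no negative coefficient.

\subsection{A linear system with slowly growing solutions}

\begin{defn}
A polynomial $f\in\N[x]$ is \emph{moderate} if, for every $k$, its coefficient of $x^k$ is at most $2^{k+1}$.
\end{defn}

\begin{lem}\label{lemSystem}
Let $R\subseteq\N$ be recursively enumerable. There are finitely many $a_{ij},b_i\in\Z[x]$ and $c_i\in\Z$ such that, for every $n\in\N$, the system
\begin{equation}\label{eqSystem}
\sum_j a_{ij}f_j+b_i+c_ix^n=0\qquad\text{for all } i
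\end{equation}
has a solution in moderate polynomials if $n\in R$, and has no solution in $\N[x]$ if $n\notin R$.
\end{lem}
\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, $R$ is the set of values of a parameter for which a fixed Diophantine equation is solvable in $\N$. We introduce a variable for each subterm. This gives finitely many constraints of the forms
\[
z_a=1,\qquad z_a+z_b=z_c,\qquad z_az_b=z_c,
\]
which have a solution in $\N$ with $z_0=n$ if and only if $n\in R$. For each constraint $z_az_b=z_c$, we also add a new variable $z_d$ and the constraint $z_a+z_b=z_d$.

For each variable $z_a$, take two unknowns $u_a,s_a\in\N[x]$ and the equation
\[
u_a-1=(x-1)s_a.
\]
It forces $u_a(1)=1$. So its solutions are exactly the pairs $u_a=x^{z_a}$, $s_a=1+x+\dots+x^{z_a-1}$ with $z_a\in\N$, and then $s_a(1)=z_a$. We add the equation $u_0=x^n$ and translate the constraints as follows, with new unknowns $r,r',t$ each time.
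\begin{itemize}
\item The constraint $z_a=1$ becomes $u_a=x$.
\item The constraint $z_a+z_b=z_c$ becomes $s_a+s_b-s_c=(x-1)(r-r')$.
\item The constraint $z_az_b=z_c$ becomes $u_d-u_a-u_b+1=(x-1)^2t$ and $t-s_c=(x-1)(r-r')$.
\end{itemize}
A polynomial $g\in\Z[x]$ has the form $(x-1)(r-r')$ with $r,r'\in\N[x]$ if and only if $g(1)=0$. So the second translation is correct. In the third, we have $u_d=u_au_b$, so the first equation says $t=s_as_b$. The second then says $z_az_b=z_c$. The system is therefore solvable in $\N[x]$ if and only if $n\in R$.

Suppose that $n\in R$. The coefficient of $x^k$ is at most $1$ in $u_a$ and $s_a$, and at most $k+1$ in $t$. Choose $r$ and $r'$ to be the positive and negative parts of $g/(x-1)$, where $g=\sum g_kx^k$ is the relevant left-hand side. The coefficient of $x^k$ in $g/(x-1)$ is $-(g_0+\dots+g_k)$. Its absolute value is at most $2(k+1)$ for a sum, and at most $(k+1)(k+2)/2$ for a product. All these bounds are at most $2^{k+1}$.
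\end{proof}

\subsection{Packing a system into one inequality}

It is standard to store several polynomials in one, using the residues of the exponents modulo some $M$ (compare \cite{LSZ}). The difficulty here is that multiplication by a polynomial treats all residues alike, so the unknown may use residues which were not meant for it. We fill the unused residues of the multiplier with a polynomial $e$ which has two properties. It is very negative at $1/4$, and this forces the unwanted parts of the unknown to vanish. But its product with $1+2y+\dots+2^Ly^L$ has no negative coefficient beyond the constant term, and this lets us satisfy the unwanted inequalities.

\begin{lem}[Packing lemma]\label{lemPack}
Let $\rho\ge1$, $m\ge2$, and let $a_{ij}\in\Z[y]$ for $0\le i<\rho$ and $0\le j<m$. Suppose that $\sum_ia_{ij}=0$ for all $j$, and that $a_{i,0}=a_{i,m-1}=0$ for all $i$. Then there are $p,q_*\in\Z[x]$ and positive integers $M,\gamma_0,\dots,\gamma_{\rho-1}$ with the following property. For all $\beta_0,\dots,\beta_{\rho-1}\in\Z[y]$ with sum zero, let $q=q_*+\sum_ix^{\gamma_i}\beta_i(x^M)$ and consider the system
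\begin{equation}\label{eqPack}
\sum_{j=0}^{m-1}a_{ij}f_j+\beta_i=0\qquad(0\le i<\rho).
\end{equation}
\begin{enumerate}
\item If $pf+q\ge0$ for some $f\in\N[x]$, then \eqref{eqPack} has a solution in $\N[y]$.
\item If \eqref{eqPack} has a solution in moderate polynomials, then $pf+q\ge0$ for some $f\in\N[x]$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Construction.} Choose $\alpha\in\N[y]$ with $-\alpha\le a_{ij}\le\alpha$ for all $i,j$. Put
\[
E=2\alpha+1+y,\qquad e=E+K(2y-1),\qquad H=2mK,
\]
where the integer $K\ge1$ is large enough that
\begin{equation}\label{eqK}
e(1/4)<-4\rho\,\alpha(1/4).
\end{equation}
Let $M=2m(\rho+1)$, and let $\gamma_i=2m(i+1)-1$ for $0\le i\le\rho$. We call $\gamma_0,\dots,\gamma_{\rho-1}$ the \emph{guards}. Every $d\in\{0,\dots,M-1\}$ can be written uniquely as $d=\gamma_i-j$ with $0\le i\le\rho$ and $0\le j<2m$. If $i<\rho$ and $j<m$, we call $d$ \emph{special} and put $p_d=a_{ij}$. Otherwise we put $p_d=e$. Define
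\[
p=\sum_{d=0}^{M-1}x^dp_d(x^M),\qquad
q_*=2HK(1+x^M)\sum_{\substack{0\le s<M\\ s\text{ not a guard}}}x^s.
\]

Write $f=\sum_{r=0}^{M-1}x^rF_r(x^M)$ and $pf+q=\sum_{s=0}^{M-1}x^sG_s(x^M)$. Then
\[
G_s=q_s+\sum_{r=0}^{M-1}p_{s,r}F_r,
\qquad\text{where}\qquad
p_{s,r}=\begin{cases}p_{s-r}&\text{if }r\le s,\\ y\,p_{s-r+M}&\text{if }r>s.\end{cases}
\]
Here $q_s=\beta_i$ if $s$ is the guard $\gamma_i$, and $q_s=2HK(1+y)$ if $s$ is not a guard. We need four facts.
\begin{enumerate}
\item[(a)] For $i<\rho$ and $j<m$, we have $p_{\gamma_i,j}=a_{ij}$.
\item[(b)] For $m\le r<M$, there is $i<\rho$ such that $p_{\gamma_i,r}\in\{e,ye\}$.
\item[(c)] If $s$ is not a guard, then $p_{s,0}=e$ or $p_{s,m-1}=e$.
\item[(d)] For $r<m$ and any $s$, the entry $p_{s,r}$ is $e$, $ye$ or one of the $a_{ij}$.
\end{enumerate}
Fact (a) holds by definition. For (b), write $r=2mc+t$ with $0\le t<2m$ and $0\le c\le\rho$. Then $\gamma_i-r\equiv\gamma_l-t\pmod M$, where $l$ is the remainder of $i-c$ modulo $\rho+1$. If $t\ge m$, this residue is never special. If $t<m$, then $c\ge1$, and $i=c-1$ gives $l=\rho$, so the residue is not special for this $i$.

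For (c), if $s$ is not special then $p_{s,0}=e$. Otherwise $s=\gamma_i-j$ with $1\le j\le m-1$. Then $s-(m-1)=\gamma_i-j'$ with $m\le j'\le2m-2$, which is nonnegative and not special. For (d), we only need to consider $s<r<m$. In that case $s-r+M>M-m>\gamma_{\rho-1}$, so $s-r+M$ is not special.

\medskip\noindent\textbf{From the inequality to the system.} Suppose that all $F_r$ and all $G_s$ belong to $\N[y]$. Put $\lambda_r=\sum_{i<\rho}p_{\gamma_i,r}(1/4)$. Since the $\beta_i$ have sum zero,
\begin{equation}\label{eqBudget}
\sum_{i<\rho}G_{\gamma_i}(1/4)=\sum_{r=0}^{M-1}\lambda_rF_r(1/4).
\end{equation}
For $r<m$ we have $\lambda_r=0$, by (a). For $r\ge m$, every term of $\lambda_r$ is at most $\alpha(1/4)$. By (b) and \eqref{eqK}, one of these terms is less than $-\rho\,\alpha(1/4)$, so $\lambda_r<0$.

The left side of \eqref{eqBudget} is thus a sum of nonnegative terms, and the right side is a sum of nonpositive terms. All of them must be zero. Hence $F_r=0$ for $r\ge m$ and $G_{\gamma_i}=0$ for $i<\rho$. By (a), the polynomials $F_0,\dots,F_{m-1}$ solve \eqref{eqPack}.

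\medskip\noindent\textbf{From the system to the inequality.} Let $f_0,\dots,f_{m-1}$ be a moderate solution, with all degrees at most $L$. Let $W=\sum_{k=0}^L2^ky^k$, so that $0\le f_j\le2W$. Put
\[
F_0=F_{m-1}=HW,\qquad F_r=f_r\quad(0<r<m-1),\qquad F_r=0\quad(r\ge m).
\]
As columns $0$ and $m-1$ of the system are zero, (a) gives $G_s=0$ for every guard $s$.

Now suppose that $s$ is not a guard. Since $(2y-1)W=(2y)^{L+1}-1$, we have $eW\ge EW-K$. We bound the terms $p_{s,r}F_r$ from below.
\begin{itemize}
\item By (c), one of the two terms with $r\in\{0,m-1\}$ is at least $HEW-HK$.
\item By (d), the other one is at least $-H\alpha W-HK(1+y)$.
\item For $0<r<m-1$, (d) gives $p_{s,r}\ge-\alpha-K(1+y)$. So $p_{s,r}F_r\ge-2(\alpha+K(1+y))W$.
\end{itemize}
Adding these terms to $q_s=2HK(1+y)$, we obtain
\[
G_s\ge\big(H(E-\alpha)-2m(\alpha+K(1+y))\big)W=2m(K-1)\alpha W\ge0.
\]
Therefore $pf+q\ge0$.
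\end{proof}

\begin{thm}\label{thmPoly}
For every recursively enumerable $R\subseteq\N$, there are $p,q,q'\in\Z[x]$ and $M\ge1$ such that, for all $n\in\N$,
\[
n\in R\iff\exists f,g\in\N[x]:\quad pf+q+q'x^{Mn}=g.
\]
\end{thm}
\begin{proof}
Take the system \eqref{eqSystem}. Add the negative of the sum of its equations as a further equation, and add two unknowns whose coefficients are all zero. This preserves the conclusion of Lemma~\ref{lemSystem}. The new system satisfies the hypotheses of Lemma~\ref{lemPack} with $\beta_i=b_i(y)+c_iy^n$. We take $q=q_*+\sum_ix^{\gamma_i}b_i(x^M)$ and $q'=\sum_ic_ix^{\gamma_i}$.
\end{proof}

\subsection{Two unknowns are enough for undecidability}

\begin{thm}\label{thmTwo}
There are $A,C\in\DD$ such that the following problem is undecidable: given $B,D\in\DD$, are there $X,Y\in\DD$ with
\[
AX+B=CX+D+Y\,?
\]
The problem is many-one complete for the recursively enumerable sets, and all four coefficients can be taken to be sums of stars.
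\end{thm}
\begin{proof}
The problem is recursively enumerable, since a solution can be checked. Apply Theorem~\ref{thmPoly} to a complete recursively enumerable set $R$. Write $p=a-c$ and $q+q'x^{Mn}=b_n-d_n$, where $a,c,b_n,d_n\in\N[x]$ are the positive and negative parts. Then $n\in R$ if and only if
\begin{equation}\label{eqNx}
af+b_n=cf+d_n+g
\end{equation}
has a solution $f,g\in\N[x]$. Let $A=\tau(a)$, $C=\tau(c)$, $B=\tau(b_n)$ and $D=\tau(d_n)$. These are sums of stars, because a product of stars is a star. If $(f,g)$ solves \eqref{eqNx}, then $(\tau(f),\tau(g))$ solves the equation over $\DD$. Conversely, if $(X,Y)$ is any solution in $\DD$, then $(\sigma(X),\sigma(Y))$ solves \eqref{eqNx}, by Lemma~\ref{lemHoms}.
\end{proof}

\begin{cor}
For suitable fixed $A$ and $C$, the same equation is undecidable over finite directed or undirected graphs, with loops allowed, under the direct product. It is also undecidable over finite simple graphs under the Cartesian product and under the strong product.
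\end{cor}
\begin{proof}
The proof above only uses homomorphisms $\tau$ from $\N[x]$ and $\sigma$ to $\N[x]$ such that $\sigma(\tau(x))=x$. For the direct product, let $\sigma$ be the sum of $x^{v(d)}$ over the vertices with a loop, where $d$ is the number of in-neighbours of the vertex, itself included. Let $\tau(x)$ consist of two mutually adjacent vertices, exactly one of which has a loop. For the other two products, a product of connected graphs is connected. So we let $\sigma$ be the sum of $x^{v(d)}$ over the components, where $d$ is the order of the component, and we let $\tau(x)=K_2$.
\end{proof}

\section{Equations in one unknown}\label{secOne}

We now show that the second unknown in Theorem~\ref{thmTwo} cannot be dispensed with, whatever the degree and the number of equations. We first embed $\Z[\Tt_h]$ in a polynomial ring. The unrolling of a solution then becomes a divisor of a polynomial with few terms and small exponents, and we bound such divisors.

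We write $G(\one)$ for the value of a polynomial $G$ when all indeterminates are set to $1$, and $\|G\|$ for the sum of the absolute values of its coefficients.

\subsection{Trees as monomials}

Trees do not have unique factorisation \cite{NG}. However, they can be factorised uniquely in a larger monoid. As in the division algorithm of \cite{NG}, we separate the subtrees of the root according to their depth.

\begin{lem}\label{lemEmbed}
For each $h$, there are a set $\Pi_h$ of indeterminates and an injective monoid homomorphism $\iota_h$ from $\Tt_h$ to the monomials in $\Pi_h$, with the following property. If $N\geq 2$ and every vertex of $\bT$ has at most $N$ children, then every exponent in $\iota_h(\bT)$ is at most $\log N$.
\end{lem}
\begin{proof}
We use induction on $h$. The monoid $\Tt_0$ is trivial, and we take $\Pi_0=\varnothing$. Let $h\ge1$. For $\bT\in\Tt_h$ and $0\le j<h$, put
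\[
\phi_j(\bT)=\sum_{\substack{\bV\in\Dd(\bT)\\ \depth\bV\ge j}}\iota_j([\bV]_j)\ \in\Z[\Pi_j].
\]
The sum is not empty, so $\phi_j(\bT)(\one)>0$. The facts on products of trees in Section~\ref{secDefs} give $\phi_j(\bT\bT')=\phi_j(\bT)\phi_j(\bT')$.

These polynomials determine $\bT$. Indeed, since $\iota_j$ is injective, $\phi_j(\bT)$ determines the multiset of the trees $[\bV]_j$ with $\bV\in\Dd(\bT)$ and $\depth\bV\ge j$. Those with $\depth\bV\ge j+1$ can be read from $\phi_{j+1}(\bT)$, and there are none if $j=h-1$. Removing them leaves the members of $\Dd(\bT)$ of depth exactly $j$.

The ring $\Z[\Pi_j]$ has unique factorisation, and its units are $\pm1$. Hence $\phi_j(\bT)$ is uniquely a product of irreducible elements $\pi$ with $\pi(\one)>0$. Let $\Pi_h$ contain one indeterminate for each pair $(j,\pi)$, where $j<h$ and $\pi\in\Z[\Pi_j]$ is irreducible with $\pi(\one)>0$. Let its exponent in $\iota_h(\bT)$ be the multiplicity $\mu$ of $\pi$ in $\phi_j(\bT)$. Then $\iota_h$ is an injective homomorphism.

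It remains to bound $\mu$. If $\pi$ is a prime number, then $\pi^\mu$ divides $\phi_j(\bT)(\one)$, which lies between $1$ and $N$. So $\mu\le\log N$. Otherwise $\pi$ has positive degree in some indeterminate. Then $\mu$ is at most the degree of $\phi_j(\bT)$ in that indeterminate, which is at most $\log N$ by induction.
\end{proof}

From now on, we view $\Z[\Tt_h]$ as a subring of $\Z[\Pi_h]$. In particular, it is an integral domain.

\subsection{Divisors of sparse polynomials}

The next proof uses a halving argument which is familiar from identity testing for sparse polynomials (see for instance \cite{Forbes}).

\begin{lem}\label{lemDivisor}
Let $G\in\Z[y_1,\dots,y_m]$ be nonzero, with $s$ terms and with degree at most $\delta\in\N$ in each indeterminate. If $\xi$ divides $G$ in $\Z[y_1,\dots,y_m]$, then $|\xi(\one)|\le\|G\|\,s^{\delta}$.
\end{lem}
\begin{proof}
We use induction on $m$, the case $m=0$ being clear. We may assume that $\xi(\one)\ne0$. Write $G=(y_m-1)^kG_1$, where $y_m-1$ does not divide $G_1$. The prime $y_m-1$ does not divide $\xi$, so $\xi$ divides $G_1$. Let $\xi'$ and $G'$ be obtained from $\xi$ and $G_1$ by setting $y_m=1$. Then $G'\ne0$ and $\xi'$ divides $G'$. Let $s'$ be the number of terms of $G'$. By induction, it suffices to show that $\|G'\|\,(s')^\delta\le\|G\|\,s^\delta$.

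Write $G=\sum_\mu g_\mu(y_m)\,\mu$, where $\mu$ ranges over the monomials in $y_1,\dots,y_{m-1}$. Then
\[
G'=\sum_\mu\frac{g_\mu^{(k)}(1)}{k!}\,\mu,
\qquad\text{so}\qquad
\|G'\|\le\binom{\delta}{k}\|G\|.
\]
If $k=0$, then $\|G'\|\le\|G\|$ and $s'\le s$. If $k\ge1$, then every nonzero $g_\mu$ vanishes at $1$, so it has at least two terms. In that case $s'\le s/2$ and $\|G'\|\le2^\delta\|G\|$. The required inequality holds in both cases.
\end{proof}

\subsection{Solvable systems have small solutions}

We cannot hope to bound every solution. For instance, $C_2X=2X$ holds for every cycle $X$ of even length. Instead, we single out the periods at which the system constrains its unknown.

\begin{defn}
An integer $n\ge1$ is \emph{active} for a system in one unknown if the system contains an equation $\sum_iA_iX^i=\sum_iB_iX^i$ such that $U_{n,h}(A_i)\ne U_{n,h}(B_i)$ for some $i$ and some $h$.
\end{defn}

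\begin{lem}\label{lemActive}
Consider a system in one unknown whose coefficients have at most $N\ge2$ states in total. Let $X$ be a solution and let $n$ be active. Then $\Lambda_n(X)$ has at most $N^{1+\log N}$ periodic states, and at most $N^{2+\log N}$ states.
\end{lem}
\begin{proof}
We may assume that $\Lambda_n(X)$ is not empty. Take an equation and a value of $h$ which show that $n$ is active. Since $U_{n,h}$ is obtained from $U_{n,h+1}$ by truncating trees, any larger $h$ will also do. So we may assume that every state of $X$ has depth at most $h$.

Let $\xi=U_{n,h}(X)\ne0$ and $G_i=U_{n,h}(A_i)-U_{n,h}(B_i)$. By Lemma~\ref{lemUnroll}, we have $\sum_iG_i\xi^i=0$. Let $j$ be the least index with $G_j\ne0$. Cancelling $\xi^j$ in the integral domain $\Z[\Tt_h]$, we get
\[
G_j=\xi\eta,\qquad\text{where }\eta=-\sum_{i>j}G_i\xi^{i-j-1}.
\]
Each periodic state of $A_j$ or $B_j$ contributes at most one tree to $G_j$. So $\|G_j\|\le N$, and $G_j$ has at most $N$ terms. These trees have at most $N$ vertices of each depth. By Lemma~\ref{lemEmbed}, $G_j$ has degree at most $\log N$ in each indeterminate. Lemma~\ref{lemDivisor} now gives $\xi(\one)\le N^{1+\log N}$, and $\xi(\one)$ is the number of periodic states of $\Lambda_n(X)$.

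For the second bound, call the number of vertices of depth $h$ the \emph{width} of a tree in $\Tt_h$. The width is positive and multiplicative. For a nonzero $\zeta\in\Z[\Tt_h]$, let $w(\zeta)$ be the largest width of a tree occurring in $\zeta$. The parts of largest width of $\xi$ and $\eta$ have a nonzero product, so $w(\xi)w(\eta)=w(G_j)\le N$. Hence every tree in $\xi$ has width at most $N$. By the choice of $h$, each state $s$ of $\Lambda_n(X)$ gives a vertex $(s,h)$ in exactly one of these trees. Therefore $|\Lambda_n(X)|\le N\xi(\one)$.
\end{proof}

\begin{thm}\label{thmOne}
Consider a system of polynomial equations over $\DD$ in one unknown, whose coefficients have at most $N\ge2$ states in total. If it has a solution, then it has one with at most $N^{3+2\log N}$ states. In particular, solvability of such systems is decidable.
\end{thm}
\begin{proof}
Let $X$ be a solution. Let $X'$ be the sum of the components of $X$ whose cycle length divides some active integer. Take an equation $P=Q$ of the system, and any $n$ and $h$.

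If $n$ is active, then $\Lambda_n(X')=\Lambda_n(X)$, so $U_{n,h}(X')=U_{n,h}(X)$. If $n$ is not active, then $U_{n,h}$ takes the same values on corresponding coefficients of $P$ and $Q$. In both cases $U_{n,h}(P(X'))=U_{n,h}(Q(X'))$. By Lemma~\ref{lemUnroll}, $X'$ is a solution.

Let $\ell$ be a cycle length of $X'$, and let $n$ be an active multiple of $\ell$. All components of $X'$ with cycle length $\ell$ belong to $\Lambda_n(X)$. By Lemma~\ref{lemActive}, we have $\ell\le N^{1+\log N}$, and these components have at most $N^{2+\log N}$ states together. Summing over $\ell$ gives the bound. We can then decide solvability by trying every FDS up to that size.
\end{proof}

Theorems~\ref{thmTwo} and~\ref{thmOne} together locate the boundary of decidability.

\begin{cor}
Let $d,k\ge1$. Solvability of equations over $\DD$ of degree at most $d$ in $k$ unknowns is decidable if and only if $k=1$. The same holds for systems.
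\end{cor}

\section{Linear systems with permutation coefficients}\label{secPerm}

All the states in the coefficients of Theorem~\ref{thmTwo} have depth at most $1$. We now consider depth $0$.

We use dependency quantified Boolean formulas (DQBF). An instance consists of universal variables $u_1,\dots,u_k$, existential variables $z$, each with a set $J_z\subseteq\{1,\dots,k\}$, and a set of clauses over these variables. It is \emph{true} if each $z$ can be replaced by a Boolean function of $(u_i)_{i\in J_z}$ so that all clauses hold for all values of $u_1,\dots,u_k$. Deciding this is $\mathsf{NEXP}$-complete \cite{PRA}. Clausal form is no restriction, since each gate of a formula can be given its own existential variable.

\begin{thm}\label{thmPerm}
Solvability of linear systems over $\DD$ whose coefficients are permutations is $\mathsf{NEXP}$-complete.
\end{thm}
\begin{proof}
\textbf{Upper bound.} Let $N$ be the size of the input, and let $L$ be the least common multiple of the cycle lengths in the coefficients. These lengths have sum at most $N$, so $L\le2^N$. The homomorphism $X\mapsto[\Lambda_L(X)]_0$ fixes the coefficients. Hence we may look for a solution of the form $X_j=\sum_{d\mid L}x_{j,d}C_d$ with $x_{j,d}\in\N$. We expand using $C_aC_d=\gcd(a,d)C_{\operatorname{lcm}(a,d)}$ and compare the numbers of cycles of each length. This gives a linear system over $\N$ of size $2^{O(N)}$, and solvability of linear systems over $\N$ is in $\mathsf{NP}$ \cite{Pap}.

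\medskip\noindent\textbf{Lower bound.} Take a DQBF. Let $\Omega=\{1,\dots,k\}$, and identify an assignment of the universal variables with the set $I\subseteq\Omega$ of indices of the true ones. Let $p_i$ be the $i$-th prime. For $I,J\subseteq\Omega$, put
\[
C^I=\prod_{i\in I}C_{p_i},\qquad V_J=\prod_{i\in J}(1+C_{p_i})=\sum_{I\subseteq J}C^I.
\]
Each $C^I$ is a single cycle, and different sets $I$ give different lengths.

For each existential variable $z$, take two unknowns and the equation $X_z+X_{\neg z}=V_{J_z}$. A solution splits the cycles $C^I$ with $I\subseteq J_z$ into two parts. So the solutions correspond to the Boolean functions of $(u_i)_{i\in J_z}$. For each literal $\lambda$, define an unknown $Z_\lambda$ by
\[
Z_z=V_{\Omega\setminus J_z}X_z,\qquad Z_{\neg z}=V_{\Omega\setminus J_z}X_{\neg z},\qquad
Z_{u_i}=C_{p_i}V_{\Omega\setminus\{i\}},\qquad Z_{\neg u_i}=V_{\Omega\setminus\{i\}}.
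\]
Then $Z_\lambda$ is the sum of the $C^I$ over the assignments $I$ which make $\lambda$ true. For each clause $\Gamma$, take a new unknown $Y_\Gamma$ and the equation
\[
\sum_{\lambda\in\Gamma}Z_\lambda=V_\Omega+Y_\Gamma.
\]
It can be satisfied if and only if every $C^I$ occurs on the left, that is, if and only if $\Gamma$ holds under every assignment. So the system is solvable if and only if the formula is true.

The permutations $V_J$ are too large to be written down. We replace each multiplication by $V_J$, including the constant $V_J\cdot1$, with a chain of at most $k$ linear equations $X'=(1+C_{p_i})X$ in new unknowns. Since $p_k=O(k\log k)$, the resulting system can be built in polynomial time.
\end{proof}

\section{Equations over profiles}\label{secProfiles}

The \emph{profile} of an FDS lists its number of states of each depth. The operations of $\DD$ induce a semiring structure on the set $\PP$ of profiles \cite{GMP}. We represent a profile by its partial sums $(a_i)_{i\ge0}$, so that $a_i$ counts the states of depth at most $i$. The depth of a pair of states is the maximum of their depths, so both operations act termwise on these sequences.

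The depths occurring in an FDS form an initial segment of $\N$. With the convention $a_{-1}=0$, the elements of $\PP$ are therefore the nondecreasing, eventually constant sequences in $\N$ such that
\begin{equation}\label{eqProfile}
a_i=a_{i-1}\implies a_{i+1}=a_i\qquad(i\ge0).
\end{equation}

We order $\N^k$ coordinatewise. By Dickson's lemma, every infinite sequence in $\N^k$ has a term which is greater than or equal to an earlier one. The last step of the next proof is the method of Valk and Jantzen \cite{VJ} for computing minimal elements.

\begin{thm}\label{thmProfiles}
Fix upper bounds, possibly infinite, on the degree, the number of unknowns and the number of equations. For systems within these bounds, solvability over $\PP$ and solvability over $\N$ are Turing equivalent.
\end{thm}
\begin{proof}
The constant sequences form a copy of $\N$ in $\PP$, and $a\mapsto a_0$ is a homomorphism onto $\N$. So a system with coefficients in $\N$ is solvable over $\PP$ if and only if it is solvable over $\N$, as already shown in \cite{GMP}. For the other direction, take a system over $\PP$ in $k$ unknowns, and an oracle for systems over $\N$ within the same bounds.

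\medskip\noindent\textbf{Chains.} Choose $h$ such that all coefficients are constant from index $h$ onwards. For $0\le i\le h$, replace each coefficient by its $i$-th term, and let $Z_i\subseteq\N^k$ be the set of solutions of the resulting system. For $z\in\N^k$ and $E\subseteq\{1,\dots,k\}$, put
\[
Z_i(z,E)=\{z'\in Z_i:\ z'_j=z_j\text{ for }j\in E,\ \ z'_j>z_j\text{ for }j\notin E\}.
\]
A \emph{chain} consists of sets $E_0\subseteq\dots\subseteq E_h$ and vectors $z^i\in Z_i(z^{i-1},E_i)$ for $0\le i\le h$, where $z^{-1}=0$. By \eqref{eqProfile}, the terms of index at most $h$ of a solution form a chain. Conversely, a chain becomes a solution if we repeat $z^h$ for ever. So we must decide whether a chain exists.

\medskip\noindent\textbf{Minimal chains.} Suppose that a chain exists, and choose one which minimises the sum of all its coordinates. We claim that each $z^i$ is a minimal element of $Z_i(z^{i-1},E_i)$. Otherwise, replace $z^i$ with a smaller element $z'$ of that set. If $i<h$, we still have $z'\le z^{i+1}$, and we replace $E_{i+1}$ with $E'=\{j:z'_j=z^{i+1}_j\}$. Since $z'\le z^i\le z^{i+1}$, we have $E'\subseteq E_{i+1}$. For $j\in E_i$, we have $z'_j=z^{i-1}_j=z^i_j=z^{i+1}_j$, so $E_i\subseteq E'$. We thus obtain a chain with a smaller sum, which is a contradiction.

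Each set $Z_i(z,E)$ has finitely many minimal elements. If we can compute them, then a finite search decides whether a chain exists.

\medskip\noindent\textbf{Computing the minimal elements.} Start with $F=\varnothing$. Consider the vectors which satisfy the coordinate conditions in the definition of $Z_i(z,E)$, and which are not greater than or equal to any element of $F$. They form a computable finite union of products of intervals, possibly unbounded.

The oracle decides whether $Z_i$ meets such a product: we try all values of the bounded coordinates, and we translate the other coordinates so that they range over $\N$. These substitutions do not increase the degree, the number of unknowns or the number of equations. If $Z_i$ meets the union, we find a common element by enumeration, add it to $F$, and repeat. By Dickson's lemma, the process stops. At that point $F\subseteq Z_i(z,E)$, and every element of $Z_i(z,E)$ is greater than or equal to an element of $F$. So the two sets have the same minimal elements.
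\end{proof}

\section{Conclusion}\label{secConc}

We have shown that the decidability of equations over $\DD$ depends on the number of unknowns and not on the degree. One unknown is always decidable, and two are undecidable already for one linear equation. Linear systems become decidable if the coefficients have no transient states, or if systems are replaced by their profiles.

The exact complexity of the case of one unknown remains open. For fixed degree, Theorem~\ref{thmOne} places it in nondeterministic quasi-polynomial time. We do not know whether the bound on the smallest solution can be made polynomial, which would place it in $\mathsf{NP}$.

The lower bound of Theorem~\ref{thmPerm} uses many equations and unknowns, and it would be interesting to know whether it holds for a bounded number of them. Finally, our undecidability proof relies on the constant terms. In view of \cite{DongHom}, one may ask whether it is decidable if a homogeneous linear equation over $\DD$ has a solution in nonempty systems.

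\end{document}
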